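# Screened spin waves and field sensing below the dipolar energy resolution limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipolar coupling of randomly placed spins has been argued to limit a magnetometer's energy resolution per bandwidth to $E_R\ge\alpha\hbar$, with $\alpha\sim1$. We show that decoupling at a finite rate overcomes this limit by an unbounded factor. For a Poisson ensemble of mean size $N$, read out through its mean spin and rotated with period $\tau$, we prove $E_R\le C\hbar[(\omega_d\tau)^n+N^{-1/6}]$, where $\omega_d$ is the typical coupling. Magic-angle spinning gives $n=1$, and suitable rotation cycles give every $n$. This holds although a fraction $\sim\omega_d\tau$ of the spins interact faster than the rotation, because the signal couples to a spin wave that is screened from them. We also bound $E_R$ for a stationary lattice with vacancies, and note that a parity estimator removes the dc limit with no control at all. No cluster approximation is used.

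---

How well a magnetic field can be measured in a given volume and time is a basic question in quantum sensing. Sensors of different kinds are compared through the energy resolution per bandwidth

$$E_R=\frac{\langle\delta B^2\rangle VT}{2\mu_0},\tag{1}$$

where $\delta B$ is the error of a measurement of duration $T$ in a volume $V$. Superconducting, atomic and solid-state magnetometers all approach $E_R\approx\hbar$ [1, 2], and a thermodynamic explanation has been proposed [3].

For fixed, randomly placed spins, Mitchell [4] showed that scale invariance makes the optimal $E_R$ independent of density and magnetic moment. His cluster simulations gave $E_R\ge\alpha\hbar$ with $\alpha\sim1$. He left open whether dynamical decoupling or spatial order could beat this bound. Values below $\hbar$ have since been reported for systems outside his model: a spinor condensate [5], a levitated ferromagnet [6] and a single spin [7]. In a disordered ensemble, Zhou *et al* [8] used decoupling pulses to extend the interaction-limited coherence time five-fold.

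How far decoupling can go in a random ensemble has, to our knowledge, not been established. Average-Hamiltonian theory [9] describes line narrowing by pulses and by magic-angle spinning [10], where linewidths fall roughly as the inverse rotation rate [11]. Its rigorous versions assume bounded couplings [12]. A Poisson ensemble, however, contains arbitrarily close pairs. Its mean-square coupling is infinite, and at any control rate a finite density of spins lies outside the perturbative regime.

Here we show that these spins do not limit the scaling of $E_R$: decoupling of order $n$ gives the same $n$-th power law that it would give for bounded couplings. This is our main result, equation (8). Together with equation (12) for lattices, it answers both of the questions above.

We use the model of [4]. Spins $\mathbf s_i$, with quantum number $s$ and gyromagnetic ratio $\gamma$, sit at unknown positions $\mathbf x_i$ with density $\rho$. In a strong bias field along $z$, the rotating-frame interaction is the secular Hamiltonian

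$$\bar H=-\frac{\hbar}{s}\sum_{i<j}J_{ij}\,(3s_{iz}s_{jz}-\mathbf s_i\cdot\mathbf s_j),\qquad J_{ij}=\frac{\omega_d}{\rho}\,\frac{3(\mathbf b\cdot\hat{\mathbf r}_{ij})^2-1}{2r_{ij}^3}.\tag{2}$$

Here $\mathbf r_{ij}=\mathbf x_i-\mathbf x_j$, $\mathbf b$ is the bias direction in the frame of the sample, and $\omega_d=s\mu_0\gamma^2\hbar\rho/4\pi$. Each pair is counted once. The spins start fully polarized, and a component of $\mathbf S=\sum_i\mathbf s_i$ is measured at time $T$. Without interactions one would have $\langle\delta B^2\rangle=1/(2sN\gamma^2T^2)$, and $E_R$ would equal

$$E_0(T)=\frac{\hbar}{16\pi\omega_dT}.\tag{3}$$

We begin with dc magnetometry, where the limit depends on the estimator. A known number $N$ of spins starts along $+x$, and a field offset $\mathcal B$ along $z$ gives a phase $\varphi=\gamma\mathcal BT$. A measurement of $S_x$ determines the parity $\Pi=\exp[i\pi(S_x-sN)]$. This operator fixes the initial state, commutes with $\bar H$ and anticommutes with $S_z$. Since also $[\bar H,S_z]=0$,

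$$\langle\Pi\rangle=\langle e^{-2i\varphi S_z}\rangle_{t=0}=\cos^{2sN}\!\varphi$$

for every configuration. Propagation of error then gives

$$E_R=\frac{E_0(T)}{2sN}\sum_{k=0}^{2sN-1}\cos^{-2k}\!\varphi .\tag{4}$$

This is at most $eE_0(T)$ for $0<|\varphi|\le(2sN)^{-1/2}$, and so vanishes as $T\to\infty$. That parity protects Fisher information in this way is due to Nolan *et al* and to Frérot and Roscilde [13]. We add only the consequence that the dc bound of [4] is not a Cramér–Rao bound. Parity readout needs single-spin resolution, so from here on we use only the mean spin, as [4] does.

In rf magnetometry the spins start along $+z$, and a resonant field adds $-\hbar\gamma\mathcal BS_x$ to $\bar H$. We take a spherical sample and allow it to rotate, which makes $\mathbf b$ time dependent without changing the occupied volume. The polarized state remains stationary, so the linear response involves exactly one spin flip. Measured from the energy of the polarized state, $\bar H/\hbar$ acts on one-flip amplitudes $f_i$ as

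$$(hf)_i=\sum_{j\ne i}J_{ij}(2f_i+f_j).\tag{5}$$

Let $U(t,t')$ be the propagator of $h(t)$, and let $u=(1,\dots,1)$. Write $N=\rho V$ for the mean spin number and $\mathbb E$ for the average over positions. We use the inner product $\langle f,f'\rangle=N^{-1}\,\mathbb E\sum_i f_i^*f'_i$, so that $\|u\|=1$. Estimating $\mathcal B$ near zero from $S_y$ gives (Appendix A)

$$E_R=\frac{E_0(T)}{\chi(T)^2},\qquad \chi(T)=\frac1T\int_0^T\mathrm{Re}\,\langle u,U(T,t)u\rangle\,dt .\tag{6}$$

The couplings are linear in the traceless tensor $\mathbf b\mathbf b^{\mathsf T}-\mathbb 1/3=\sum_{a=1}^5q_a(t)Q^a$, where the $Q^a$ are a basis of the traceless symmetric matrices. Thus $h(t)=\sum_aq_a(t)h^a$. For a word $\sigma=a_k\dots a_1$ of length $|\sigma|=k$, put $h^\sigma=h^{a_k}\cdots h^{a_1}$ and

$$I_\emptyset=1,\qquad I_{a\sigma}(t)=\int_0^tq_a(t')I_\sigma(t')\,dt'.\tag{7}$$

A *cycle* is a closed path $\mathbf b(t)$ of bounded speed and duration $\tau>0$, repeated periodically. It has *order* $n$ if $I_\sigma(\tau)=0$ for $1\le|\sigma|\le n$. Magic-angle spinning has order one. One such turn followed by its reverse has order two. Cycles of every order exist (Appendix B). Our main result is the following.

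*Fix the shape of a cycle of order $n$. There is a constant $C$, depending only on that shape and on $n$, with this property. For Poisson-distributed spins with $N\ge C$ and $\omega_d\tau\le1/C$, there is a time $T$, independent of the positions, at which*

$$E_R\le C\hbar\left[(\omega_d\tau)^n+N^{-1/6}\right].\tag{8}$$

The second term is a surface effect. Once it is negligible, $E_R$ can be made to fall as any chosen power of the rotation rate, for every $s$, $\gamma$ and $\rho$.

To prove (8) we use units $\rho=\omega_d=1$. The letter $C$ denotes constants independent of $N$ and $\tau$. A Dyson expansion about $u$ fails because $\|h^au\|$ is infinite. We expand instead about a spin wave $v$ that avoids the close pairs. Appendices C and D construct real, time-independent vectors $v$, $g_a$ and $F_\sigma$, for $1\le|\sigma|\le n+1$, such that

$$h^av=F_a+g_a,\qquad h^aF_\sigma=F_{a\sigma}\quad(|\sigma|\le n),\tag{9}$$

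$$\|v\|,\ \|F_\sigma\|\le C,\qquad\|g_a\|\le CN^{-1/6},\qquad\langle v,u\rangle\ge1-CN^{-1/3}.\tag{10}$$

The wave $v$ is used only in the proof. It need not be prepared or known.

For a cycle of order $n$, induction on (7) shows that $I_\sigma$ is periodic and $O(\tau^{|\sigma|})$ whenever $|\sigma|\le n$. Define

$$\phi(t)=v+\sum_{1\le|\sigma|\le n}(-i)^{|\sigma|}I_\sigma(t)F_\sigma .$$

By (7) and (9), the Schrödinger equation is satisfied up to the remainder

$$i\dot\phi-h\phi=-\sum_aq_a\Big[g_a+(-i)^n\sum_{|\sigma|=n}I_\sigma F_{a\sigma}\Big].\tag{11}$$

Its norm is at most $\Gamma=C(\tau^n+N^{-1/6})$. For small $\tau$ and large $N$, (10) also gives $\mathrm{Re}\langle\phi(t),u\rangle\ge1/2$. Appendix A shows that these two facts imply $E_R\le(128/\pi)\hbar\Gamma\|v\|^4$ at some $T$. This proves (8).

The result carries over to static fields. With no bias field, fast spinning of the sample about $z$ averages the dipolar interaction to the same $\bar H$. A dc field along $x$ then enters exactly as the rf amplitude does. With the cycle superposed on the spinning, (8) therefore holds for dc sensing in the fast-spinning limit.

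Finally, we consider spatial order with no motion. Let the spins occupy a simple cubic lattice of unit spacing in a sphere of radius $L$. Each site is vacant independently with probability $p$, so $\rho=1-p$. We use the method of moments [14]. With $\Gamma=\|hu\|$, the inequality $\cos x\ge1-x^2/2$ gives $\chi\ge1-\Gamma^2T^2/6$. Choosing $T=1/\Gamma$ yields $E_R\le9\hbar\Gamma/(100\pi\omega_d)$.

At an occupied site, $(hu)_i=3\sum_jJ_{ij}$ is a sum of independent terms. Since $\sum_{\mathbf r\ne0}r^{-6}<8.41$, its variance is at most $9\times8.41\,\omega_d^2\,p/(1-p)$.

Its mean is proportional to the sum over all lattice sites in the sample. For a site at depth $d\ge4$, the sites within distance $d$ cancel by cubic symmetry. The rest form a Riemann sum for the dipolar field in a spherical cavity of a uniformly magnetized sphere, which is zero. The discretization error, including both surfaces, is $O(\omega_d/d)$. For $d<4$ the mean is $O(\omega_d\ln L)$. The squared mean thus averages over sites to $O(\omega_d^2L^{-1}\ln^2L)$, and

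$$E_R\le\frac\hbar4\sqrt{\frac{p}{1-p}}+O\!\left(\hbar N^{-1/6}\ln N\right).\tag{12}$$

Rescaled copies of this ensemble are self-similar in the sense of [4]. Scale invariance therefore makes $\alpha$ independent of density, but does not keep it away from zero.

## Conclusions

Dipolar coupling among fixed spins imposes no protocol-independent lower bound on the energy resolution. In a Poisson ensemble, rotation at a finite rate reduces $E_R$ as any chosen power of that rate. This holds in the thermodynamic limit, with unentangled input and mean-spin readout. A nearly full lattice reaches $E_R\ll\hbar$ without any control.

The results assume full polarization, the secular Hamiltonian, weak signals and no other source of relaxation. The constant in (8) comes from rare local configurations and is very large, so (8) is a scaling law and gives no useful estimate for a particular device. We have neither proved nor refuted the numerical bound of [4] for a stationary Poisson ensemble with mean-spin estimation. Equations (4), (8) and (12) show that it fails when any one of those three conditions is dropped.

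## Appendix A. Linear response

To first order in $\mathcal B$, the one-flip amplitude at time $T$ is $i\gamma\mathcal B\sqrt{s/2}\int_0^TU(T,t)u\,dt$. The operator $S_y$ maps the polarized state to $i\sqrt{s/2}\,u$. Averaging over positions gives $\partial_{\mathcal B}\langle S_y\rangle=s\gamma NT\chi$ and $\mathrm{var}\,S_y=sN/2$ at $\mathcal B=0$. Equation (6) follows.

Now set $\omega_d=1$, and suppose that $\|i\dot\phi-h\phi\|\le\Gamma$, $\mathrm{Re}\langle\phi,u\rangle\ge1/2$ and $\phi(0)=v$. Duhamel's formula gives $\|U(t,0)v-\phi(t)\|\le\Gamma t$. Hence $\mathrm{Re}\langle v,U(0,t)u\rangle\ge1/2-\Gamma t$. With $T_0=1/(2\Gamma)$, the Cauchy–Schwarz inequality gives

$$\int_0^{T_0}T\chi(T)\,dT=\frac12\Big\|\int_0^{T_0}U(0,t)u\,dt\Big\|^2\ge\frac{T_0^2}{32\|v\|^2}.$$

Some $T\le T_0$ therefore has $T\chi(T)\ge T_0/(32\|v\|^2)$. At that time,

$$E_R=\frac{\hbar T}{16\pi(T\chi)^2}\le\frac{128}{\pi}\,\hbar\,\Gamma\,\|v\|^4 .$$

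## Appendix B. Rotation cycles

A turn at the magic angle averages $\mathbf b\mathbf b^{\mathsf T}$ to $\mathbb 1/3$, so it has order one. If it is followed by its reverse, then $q_a$ is even and $I_{a'}$ is odd about the midpoint. Hence $I_{aa'}(\tau)=0$.

For general $n$ we adapt a controllability argument for nilpotent groups [15]. To each cycle based at a fixed direction, assign $\sum_{|\sigma|\le n}I_\sigma(\tau)X^\sigma$, where the $X^a$ are non-commuting symbols. By the Magnus expansion, this lies in the group $G_n$ of exponentials of Lie polynomials truncated at degree $n$. The set $\mathcal S_n$ so obtained is closed under products, by concatenation of cycles. It is closed under $X^a\to\lambda X^a$ with $\lambda>0$, by rescaling time.

We show by induction that $\mathcal S_n=G_n$. In particular $\mathcal S_n$ contains the identity, which corresponds to a cycle of order $n$. We use the fact that a dense convex cone in a finite-dimensional space is the whole space.

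For $n=1$, $\log\mathcal S_1$ is a convex cone in the traceless symmetric matrices. Dwelling for a long time at $\mathbf b$ puts $\mathbf b\mathbf b^{\mathsf T}-\mathbb 1/3$ in its closure. These tensors span the space, and those of three orthogonal directions sum to zero. The cone is therefore dense.

For $n>1$, let $Z$ be the central subgroup of degree $n$. Then $\log(\mathcal S_n\cap Z)$ is a convex cone. By induction, $\mathcal S_n$ meets every coset of $Z$. Take homogeneous Lie polynomials $Y$ and $Y'$ of degrees $1$ and $n-1$. Choose $D_1,\dots,D_4\in\mathcal S_n$ in the cosets of $e^{Y},e^{Y'},e^{-Y},e^{-Y'}$. Then $D_1^kD_2^kD_3^kD_4^k$ lies in $\mathcal S_n\cap Z$ and has logarithm $k^2[Y,Y']+O(k)$.

The closure of the cone thus contains all such brackets, with both signs, and these span $\log Z$. Hence $Z\subset\mathcal S_n$, and so $\mathcal S_n=G_n$.

## Appendix C. Local control of multipoles

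A Poisson ensemble contains, at positive density, small groups of spins on which many multipole moments can be set independently. We call them *antennas*. Their role is analogous to that of the sources in active cloaking [16].

The couplings in $h^a$ are $J^a(\mathbf x_i-\mathbf x_j)$, where $J^a(\mathbf x)=\frac12Q^a{:}\nabla\nabla|\mathbf x|^{-1}$. Fix $n$ and put $m_k=40(n+1-k)$. Let $\mathcal M_kf$ be the list of moments $\sum_jf_jP(\mathbf x_j)$ over the monomials $P$ of degree at most $m_k$.

*Isolated antennas.* We claim that, for some finite configuration $A$ in the open unit ball, the map

$$\psi\mapsto(\mathcal M_0h_A^\sigma\psi)_{|\sigma|\le n}\quad\text{is onto.}\tag{C.1}$$

Here $h_A$ is (5) for the spins of $A$ alone.

For a finite configuration with a marked spin $0$ and corresponding unit vector $e_0$, let $\xi_\sigma=\sum_j(h^\sigma e_0)_j$. Suppose that a nontrivial relation $\sum_\sigma\lambda_\sigma\xi_\sigma=0$ held for all configurations. Let $k$ be the greatest length that occurs in it. Since $\xi_\emptyset=1$, we have $k\ge1$.

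Take $k+1$ spins and expand in couplings. Each term is a rational function of the coordinates times $\prod r_{ij}$, the product running over the bonds used an odd number of times. The $r_{ij}^2$ are distinct irreducible polynomials. Products of their square roots over different sets of bonds are therefore linearly independent over the rational functions.

Consider the bond set $\{01,12,\dots,(k-1)k\}$. Only words of length $k$ contribute to it, and they must use the bonds in this order, starting from $e_0$. Hence

$$3\sum_{|\sigma|=k}\lambda_\sigma\prod_{l=1}^kJ^{a_l}(\mathbf x_l-\mathbf x_{l-1})=0 .$$

The differences are independent variables, and the five $J^a$ are linearly independent. These $\lambda_\sigma$ therefore vanish, which is a contradiction.

It follows that there are finitely many configurations whose vectors $(\xi_\sigma)_{|\sigma|\le n}$ span. For each of them, choose a finite set of points $\mathbf y$ in the open unit ball on which no nonzero polynomial of degree at most $m_0$ vanishes identically. Take these sets disjoint. At each point place a copy of the corresponding configuration, shrunk by a factor $\epsilon$.

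As $\epsilon\to0$, $\epsilon^3h^a$ tends to the direct sum of the operators of the unshrunk copies. For the marked spin of the copy at $\mathbf y$, the moments of $\epsilon^{3|\sigma|}h^\sigma e_0$ thus tend to $\xi_\sigma P(\mathbf y)$. These limits span the target of (C.1). So (C.1) holds for a small fixed $\epsilon$. It then holds, with a uniformly bounded right inverse, on a neighbourhood $\mathcal U$ of that configuration.

*Embedded antennas.* Regard the sample as the part of an infinite Poisson process that lies in a ball of radius $L$. For each point of the process, let $\delta_j$ be the smaller of $1$ and its nearest-neighbour distance. Let $\nu_j$ be the number of points within distance $1$ of it, and define its *range*

$$\varrho_j=\max(\delta_j^{-3/35},\,\nu_j^2).$$

The density of points with $\varrho_j>r$ is at most $Cr^{-35}$.

Call $\mathbf y$ an *antenna site* if both of the following hold:

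1. The points within distance $K$ of $\mathbf y$, measured from $\mathbf y$, form a configuration $A\in\mathcal U$.
2. Every other point has $\varrho_j\le|\mathbf x_j-\mathbf y|$.

Given condition 1, the expected number of violations of condition 2 is $O(K^{-32})$. For large $K$, a given $\mathbf y$ is therefore an antenna site with positive probability.

Take as origin an antenna site with $A$ inside the sample. Write $\langle\mathbf x\rangle=1+|\mathbf x|$ and $|f|_m=\max_j\langle\mathbf x_j\rangle^m|f_j|$. Conditions 1 and 2 give, with $C$ independent of $K$,

$$\delta_j^{-3}\le C\langle\mathbf x_j\rangle^{35},\qquad\#\{j:\langle\mathbf x_j\rangle\le r\}\le Cr^{7/2},\qquad\sum_{j\notin A}\langle\mathbf x_j\rangle^{-4}\le CK^{-1/2}.\tag{C.2}$$

Let $d^a=\sum_{j\notin A}J^a(\mathbf x_j)$, summed over the sample, and put $\hat h^a=h^a-2d^a$. Let $f_A$ be the restriction of $f$ to $A$. We claim that, for $k\le n$,

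$$\mathcal M_kf=0\quad\Longrightarrow\quad|\hat h^af-h_A^af_A|_{m_{k+1}+5}\le CK^{-1/2}\,|f|_{m_k+5}.\tag{C.3}$$

To see this, put $m=m_k$ and normalize $|f|_{m+5}=1$. For $i\in A$, each outside spin contributes $O(\langle\mathbf x_j\rangle^{-4})$ to the difference, and (C.2) applies. For $i\notin A$ there are two terms.

The diagonal term is $2f_i[\sum_{j\ne i}J^a(\mathbf x_i-\mathbf x_j)-d^a]$. By (C.2), the spins with $|\mathbf x_j|\le2|\mathbf x_i|$ contribute $O(\langle\mathbf x_i\rangle^{39})$ to the bracket. Each remaining spin contributes $O(|\mathbf x_i||\mathbf x_j|^{-4})$. The term is thus $O(\langle\mathbf x_i\rangle^{34-m})$.

The hopping term is $\sum_jJ^a(\mathbf x_i-\mathbf x_j)f_j$, with the kernel set to zero at $j=i$. Since $\mathcal M_kf=0$, we may subtract from the kernel its degree-$m$ Taylor polynomial about $\mathbf x_j=0$. The difference is at most $C\langle\mathbf x_i\rangle^{35}(\langle\mathbf x_j\rangle/\langle\mathbf x_i\rangle)^{m+1}$. This follows from Taylor's theorem if $|\mathbf x_j|<|\mathbf x_i|/2$, and from $|J^a|\le C\delta_i^{-3}$ otherwise. The sum is again $O(\langle\mathbf x_i\rangle^{34-m})$.

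As $m_{k+1}+5=m-35$ and $\langle\mathbf x_i\rangle\ge K$, this proves (C.3).

*Prescribing moments.* For $K$ large and fixed, any $k\le n$ and any data $(\mu_\sigma)_{|\sigma|=k}$, there is a vector $\psi$ supported on $A$ with

$$|\psi|\le C|\mu|,\qquad\mathcal M_{|\sigma|}h^\sigma\psi=\begin{cases}0,&|\sigma|<k,\\ \mu_\sigma,&|\sigma|=k.\end{cases}\tag{C.4}$$

To prove this, let $\mathcal M_l^+$ be a right inverse of $\mathcal M_l$ with values supported on $A$. Put $\Theta_l=1-\mathcal M_l^+\mathcal M_l$. This operator is bounded in $|\cdot|_{m_l+5}$ and satisfies $\mathcal M_l\Theta_l=0$. Consider the map

$$\psi\mapsto\big(\mathcal M_l\,\hat h^{a_l}\Theta_{l-1}\cdots\hat h^{a_1}\Theta_0\,\psi\big)_{l\le n,\ a_1,\dots,a_l}.$$

When its components below level $k$ vanish, the $\Theta$'s in the level-$k$ components act as the identity. With $h_A$ in place of $\hat h$, the map is therefore onto, by (C.1) applied level by level.

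By (C.3), the true map differs from that one by $O(K^{-1/2})$. For large $K$ it too has a bounded right inverse, which gives (C.4) for $\hat h$. Replacing $\hat h$ by $h$ adds only shorter words. Their moments vanish, because $m_l$ decreases with $l$.

## Appendix D. The screened spin wave

*Holes.* Tile space by cubic cells $c$ of side $\ell\ge K$ with centres $\mathbf z_c$. Call a cell *regular* if:

- all its points have $\varrho_j\le\ell$, and
- it contains an integer point $\mathbf y_c$ that satisfies conditions 1 and 2 when only points within distance $\ell$ are tested.

Put $R_c=0$ for regular cells, and $R_c=\max(1,\max_{j\in c}\varrho_j/\ell)$ otherwise. Then $R_c$ depends only on the points within $3\ell$ of $\mathbf z_c$. By ergodicity, a cell contains an antenna site with probability tending to one as $\ell\to\infty$. With the tail bound on $\varrho_j$, this gives $\mathbb ER_c^{32}\to0$.

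Around the centre of each irregular cell, draw a *hole* of radius $4\ell R_c$ and a *halo* of radius $6\ell R_c$. Connected components of the union of halos are *clusters*. Let $W_c=1+(\Lambda_c/\ell)^2$, where $\Lambda_c$ is the largest diameter of a cluster that comes within $\ell$ of $\mathbf z_c$, or zero if there is none.

Every point of such a cluster is reached from $c_0=c$ by a shortest chain of overlapping halos $c_1,\dots,c_k$. So $\Lambda_c/\ell$ is at most the supremum over such chains of $24k\prod_{i\ge1}R_{c_i}$. Overlap requires

$$1+|\mathbf z_{c_i}-\mathbf z_{c_{i+1}}|/\ell\le13R_{c_i}R_{c_{i+1}},$$

with $R_{c_0}$ read as $1$. We bound the indicator of this event by the fourth power of the ratio of the right side to the left. That bound is summable over cells.

In a shortest chain, non-consecutive halos are disjoint. The odd-numbered $R_{c_i}$ are therefore independent, and so are the even-numbered ones. The Cauchy–Schwarz inequality gives

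$$\mathbb E(W_c-1)^4\le\sum_{k\ge1}(24k)^8\,C_0^k\,(\mathbb ER_c^{32})^{k/2},\tag{D.1}$$

with $C_0$ an absolute constant. Fix $\ell$ large enough that the series converges. Constants may now depend on $\ell$.

*A smooth screened density.* We use a cut-off construction of the kind employed for rigid inclusions in homogenization [17]. For each cluster $\mathcal C$, take the union of the balls of radius $5\ell R_c$ about its centres. Smooth its indicator function over a distance $\ell/2$ to obtain $\eta_{\mathcal C}$. Choose one of its centres $\mathbf z_{\mathcal C}$, and set

$$\Phi=\frac16\sum_{\mathcal C}\eta_{\mathcal C}\,|\mathbf x-\mathbf z_{\mathcal C}|^2,\qquad w=1-\Delta\Phi,\qquad\beta_a=2\pi Q^a{:}\nabla\nabla\Phi .$$

Both $w$ and $\beta_a$ vanish in the holes. Within $\ell$ of $\mathbf z_c$, the function $\Phi$ and its first three derivatives are $O(W_c)$.

The dipolar field of a density $f$ is $\mathcal T^af=\frac12Q^a{:}\nabla\nabla(|\mathbf x|^{-1}*f)$. For smooth, compactly supported $f$ it satisfies

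$$\mathcal T^a\Delta f=-2\pi Q^a{:}\nabla\nabla f.\tag{D.2}$$

Thus $\beta_a$ is, apart from surface terms, the field of $w$.

Let $\theta_c$ be a smooth partition of unity by translates, supported within $\ell$ of $\mathbf z_c$. Let $\zeta$ be a smooth radial cut-off, equal to $1$ for $|\mathbf x|\le L-4\ell$ and to $0$ for $|\mathbf x|\ge L-3\ell$. Call $c$ *active* if $\zeta\theta_c\not\equiv0$ and the support of $\theta_c$ is not contained in a hole. Other cells contribute nothing to $\zeta w$ or $\zeta\beta_a$.

An active cell is regular, and its antenna lies in the sample. Any point with $\varrho_j>\ell$ lies in an irregular cell $c'$, so

$$|\mathbf x_j-\mathbf y_c|\ge(4R_{c'}-1-\sqrt3)\,\ell\ge\varrho_j .$$

Hence $\mathbf y_c$ is a true antenna site, and Appendix C applies with $\mathbf y_c$ as origin. We write $d_c$ for the corresponding shift $(d^a)$.

*One cell.* For an active cell, use (C.4) with $k=0$ to choose $\psi^c$ with the same moments as $w_c=\zeta\theta_cw$ up to degree $m_0$. Evaluating functions at the spin positions, define

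$$f_a^c=h^a\psi^c-\mathcal T^aw_c+\zeta\theta_c\beta_a,\qquad f^c_{\sigma a}=h^\sigma f_a^c .$$

Near the cell, $\mathcal T^aw_c$ is bounded by a multiple of the $C^1$ norm of $w_c$. Far from it, the matching of moments makes $f_a^c$ decay as $|\mathbf x|^{-m_0-4}$. This proves the case $k=1$ of

$$|f_\sigma^c|_{m_k+5}\le C(1+|d_c|)^k\,(|\psi^c|+W_c),\qquad|\sigma|=k.\tag{D.3}$$

We now correct $\psi^c$ for $k=1,\dots,n$ in turn. At step $k$, (D.3) bounds the moments $\mathcal M_kf_\sigma^c$ with $|\sigma|=k$. We add to $\psi^c$ the vector (C.4) that cancels them. This leaves the moments at all lower levels unchanged. Repeated use of (C.3) then gives (D.3) up to level $k+1$ for the new $\psi^c$.

After step $n$, the entries at spin $j$ of $\psi^c$, and of every $f_\sigma^c$ with $|\sigma|\le n+1$, are bounded by

$$Y_c\,\langle\mathbf x_j-\mathbf y_c\rangle^{-4},\qquad Y_c=CW_c(1+|d_c|)^C.\tag{D.4}$$

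Set $Y_c=0$ for inactive cells. By (C.2), $d_c^a$ differs by $O(1)$ from the sum of $J^a(\mathbf x_j-\mathbf z_c)$ over sample spins with $|\mathbf x_j-\mathbf z_c|>2\ell$. This Poisson sum has mean zero, since the field in a spherical cavity of a uniformly magnetized sphere vanishes. Its higher cumulants are integrals of powers of $J^a$, and are bounded uniformly in $L$. Together with (D.1), this gives $\mathbb EY_c^2\le C$.

*Summation.* Put $v=\sum_c\psi^c$ and $F_\sigma=\sum_cf_\sigma^c$, summing over active cells. Then (9) holds with

$$g_a=\mathcal T^a(\zeta w)-\zeta\beta_a .$$

By (D.4), the Cauchy–Schwarz inequality and (C.2),

$$\sum_j|F_{\sigma,j}|^2\le C\sum_cY_c^2\sum_j\langle\mathbf x_j-\mathbf y_c\rangle^{-4}\le C\sum_cY_c^2 .$$

Hence $\|F_\sigma\|\le C$, and likewise $\|v\|\le C$.

The matching of zeroth moments gives

$$\sum_jv_j=\int\zeta w=\int\zeta+\int\nabla\zeta\cdot\nabla\Phi .$$

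The expectation is $N+O(L^2)$, so $\langle v,u\rangle\ge1-C/L$.

It remains to bound $g_a$. Write $\zeta w=\zeta-\Delta(\zeta\Phi)+\tilde w$, with $\tilde w=2\nabla\zeta\cdot\nabla\Phi+\Phi\Delta\zeta$. By (D.2),

$$g_a=\mathcal T^a\zeta+2\pi Q^a{:}\left[\nabla\nabla(\zeta\Phi)-\zeta\nabla\nabla\Phi\right]+\mathcal T^a\tilde w .$$

By Newton's shell theorem, the first term is bounded and vanishes for $|\mathbf x|<L-4\ell$. The second term and $\tilde w$ are supported in the surface layer. Splitting $\tilde w$ with the $\theta_c$, we find, inside the sample,

$$|g_a(\mathbf x)|\le C\sum_{c:\ \left||\mathbf z_c|-L\right|\le5\ell}W_c\,\langle\mathbf x-\mathbf z_c\rangle^{-3}.$$

The sum runs over a layer of fixed thickness. By (D.1) and Minkowski's inequality, its supremum over a cell at depth $r$ has fourth moment $O((1+r)^{-4})$. The number of spins in a cell has bounded second moment. Therefore

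$$\mathbb E\sum_j|g_a(\mathbf x_j)|^2\le CL^2\sum_{r\ge0}(1+r)^{-2}\le CL^2 .$$

Since $N=4\pi L^3/3$, this gives $\|g_a\|\le CN^{-1/6}$ and completes the proof of (9) and (10).
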